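# Simple weight modules over affine Lie algebras and superalgebras are dense or induced

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Futorny's 1997 conjecture that a simple weight module over an affine Kac–Moody algebra is either dense or parabolically induced. No assumption is made on weight multiplicities, and the result also holds for untwisted and twisted affine Lie superalgebras. We then prove that, for an affine Kac–Moody algebra at nonzero level, induction from a Levi subalgebra containing the Heisenberg subalgebra preserves simplicity for every module. For superalgebras this holds for smooth modules and fails in general.

## 1. Results

We work over $\mathbb C$. Let $\mathfrak g$ be a finite-dimensional Lie superalgebra with a nondegenerate even invariant form. Let $\sigma$ be an automorphism of order $r$ preserving the form, and let $\mathfrak g^{(n)}$ be its $e^{2\pi in/r}$-eigenspace. Put
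$$L=\bigoplus_{n\in\mathbb Z}\mathfrak g^{(n)}t^n,\qquad \mathcal G=L\oplus\mathbb CK\oplus\mathbb Cd,$$
where $K$ is central, $[d,xt^m]=mxt^m$, and
$$[xt^m,yt^n]=[x,y]t^{m+n}+m\delta_{m+n,0}(x,y)K.$$
Throughout, $\mathcal G$ is one of the following:

* an affine Kac–Moody algebra, untwisted or twisted [K];
* the untwisted affinization of $\mathfrak{gl}(m|n)$ with $mn>1$, $\mathfrak{sl}(m|n)$ with $m\ne n$, $\mathfrak{osp}(m|2n)$, $D(2,1;a)$, $G(3)$ or $F(4)$;
* a twisted affine superalgebra $A(2k,2l-1)^{(2)}$, $A(2k-1,2l-1)^{(2)}$ with $(k,l)\neq(1,1)$, $A(2k,2l)^{(4)}$ or $D(k+1,l)^{(2)}$ [vdL].

Let $\mathfrak h$ be a Cartan subalgebra of the even part of $\mathfrak g^{(0)}$, and put $H=\mathfrak h\oplus\mathbb CK\oplus\mathbb Cd$. Let $\Delta$ be the set of roots, $\delta$ the imaginary root with $\delta(d)=1$, and $Q=\mathbb Z\Delta$.

A *weight module* is a module on which $H$ is diagonalizable. Its weight spaces may be infinite-dimensional. The weights of a simple weight module lie in one coset of $Q$, and the module is *dense* if they fill that coset. The *level* is the scalar by which $K$ acts.

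A nonzero homomorphism $\ell:Q\to\mathbb R$ gives a decomposition $\mathcal G=\mathfrak u^-\oplus\mathfrak l\oplus\mathfrak u^+$ according to the sign of $\ell$. For an $\mathfrak l$-module $N$, let $\mathfrak u^+$ act by zero and put
$$M_\ell(N)=U(\mathcal G)\otimes_{U(\mathfrak l\oplus\mathfrak u^+)}N.$$
If $N$ is a simple weight module, then $M_\ell(N)$ has a unique simple quotient $L_\ell(N)$. Such quotients are called *parabolically induced*. For affine Lie algebras this is the usual notion, because every proper parabolic set of roots lies in some $\{\ell\ge0\}$ [F2, DFG].

**Theorem A.** *A simple weight $\mathcal G$-module is either dense or parabolically induced, and not both.*

If $\ell(\delta)\ne0$, then $\mathfrak l$ is finite-dimensional. If $\ell(\delta)=0$, then $\mathfrak l$ contains the Heisenberg subalgebra, and the next theorem describes the induced modules. A vector is *smooth* if it is killed by all root vectors of sufficiently large degree in $t$. A module is smooth if all its vectors are.

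**Theorem B.** *Let $\ell(\delta)=0$, and let $N$ be an $\mathfrak l$-module of nonzero level, not necessarily a weight module. Assume that*

*(a) $\mathcal G$ is a Lie algebra, or*

*(b) $N$ is smooth.*

*Then $M_\ell(N)^{\mathfrak u^+}=N$, and $N'\mapsto M_\ell(N')$ is a bijection from the submodules of $N$ to those of $M_\ell(N)$. In particular, $M_\ell(N)$ is simple if and only if $N$ is simple.*

For superalgebras, hypothesis (b) cannot simply be dropped (Example 7).

**Corollary C.** *If a dense simple module has a finite-dimensional weight space, then its level is zero and all even real root vectors act injectively.*

Together these results reduce the classification at nonzero level as follows.

**Corollary D.** *Every simple weight module of nonzero level over an affine Kac–Moody algebra is one of the following:*

1. *a dense module all of whose weight spaces are infinite-dimensional;*
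2. *$L_\ell(N)$, where $N$ is a simple weight module over a finite-dimensional reductive $\mathfrak l$;*
3. *the full induced module $M_\ell(N)$, where $\ell(\delta)=0$ and $N$ is a simple weight module.*

*In (3), every simple weight module $N$ of nonzero level occurs, and $N$ is recovered as the space of $\mathfrak u^+$-invariants.*

We do not classify the dense modules in (1).

### Previous results

For Lie algebras, Theorem A is Conjecture 8.1 of Futorny [F2], restated in [EF]. It was known in the following cases:

* type $A_1^{(1)}$, by Futorny [F1];
* types $A_2^{(2)}$, $A_2^{(1)}$, $A_3^{(1)}$ and $A_4^{(1)}$, by Bunke [B1, B2];
* modules all of whose weight spaces are finite-dimensional, by Futorny–Tsylke [FT] and Dimitrov–Grantcharov [DG].

The reduction theorems for affine superalgebras of Eswara Rao–Futorny [EF] and Yousofzadeh [Y] also assume finite multiplicities. The analogue for finite-dimensional algebras is due to Fernando [Fe] for finite multiplicities and to Dimitrov–Mathieu–Penkov [DMP] in general.

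Simplicity in Theorem B(a) was known for highest weight modules [C, F2], admissible tensor modules [FK], and families of Whittaker modules [CaF]. The strongest previous result for weight modules is that of Guerrini, Kashuba, Morales, de Oliveira and Santos [G+]. It covers all weight modules when $\mathfrak l$ has no real roots, and tensor modules for general $\mathfrak l$.

For untwisted superalgebras, Calixto and Futorny [CF] treated subquotients of Verma modules over the Levi subalgebra. Theorem B(b) contains their main theorem. Further modules induced from the Heisenberg subalgebra were treated in [BCFK].

### Method

For Theorem A, a counting argument shows that one missing weight forces arbitrarily large regions of missing weights. We then find a primitive vector where a large ball or a flat paraboloid touches the support.

For Theorem B, we tensor with a Grassmann algebra. This cancels the loop bracket but keeps the central term, and turns the problem into one about Clifford algebras.

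The dichotomy in Lemma 1 is standard [Fe, DMP]. The use of very large modes in Lemma 6 goes back to [C, F2].

## 2. Notation

For $\gamma\in Q$ write $\gamma=\bar\gamma+(\deg\gamma)\delta$, where $\bar\gamma=\gamma|_{\mathfrak h}$. Thus $Q=\bar Q\oplus\mathbb Z\delta$, and $\bar\Delta$ is finite. A root $\beta$ is *real* if $\bar\beta\neq0$. Let $\Phi$ be the set of even real roots, and put $Q_0=\mathbb Z\Phi$.

On $L$ we use the loop bracket $[\,,]_0$, which omits the central term, and the invariant form $\langle xt^m,yt^n\rangle=\delta_{m+n,0}(x,y)$.

We use the following standard facts [K, vdL].

* Real root spaces are one-dimensional, and $\mathcal G_\beta$ is dual to $\mathcal G_{-\beta}$.
* The set $\Phi$ is nonempty and $\Phi+r\delta=\Phi$. In particular $r\delta\in Q_0$.
* Each $\alpha\in\Phi$ gives an $\mathfrak{sl}_2$-triple $e_\alpha,h_\alpha,e_{-\alpha}$ with $\operatorname{ad}e_{\pm\alpha}$ nilpotent.
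* Even root vectors with roots in $\mathbb Z_{>0}\delta$ commute.

Each algebra in our list is of one of two types.

**Type I.** Here $\sigma=1$ and $\mathfrak g$ is $\mathfrak{gl}(m|n)$, $\mathfrak{sl}(m|n)$ or $\mathfrak{osp}(2|2n)$. An element $z\in\mathfrak h$ defines a grading $\mathfrak g=\mathfrak g_{-1}\oplus\mathfrak g_0\oplus\mathfrak g_1$. The even part is $\mathfrak g_0$, and $\mathfrak g_{\pm1}$ are dual simple $\mathfrak g_0$-modules. Hence $Q_0=\{\gamma\in Q:\gamma(z)=0\}$.

**Type II.** In all other cases, $Q$ is generated by real roots, $\bar Q$ spans $\mathfrak h^*$, and $2Q\subset Q_0$. For Lie algebras, $Q=Q_0$. For untwisted superalgebras, twice any odd root is a sum of even real roots. For the twisted superalgebras, in the standard coordinates (see the root tables in [Y]), $Q$ lies in the group generated by $\varepsilon_i,\delta_j,\delta$, while $Q_0$ contains $2\varepsilon_i,2\delta_j,2\delta$.

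The reflections in the roots of $\Phi$ act on $E=\mathbb R\otimes\bar Q$ through a finite group, since they permute $\bar\Delta$. Fix an invariant Euclidean product $x\cdot y$ on $E$.

In Sections 3 and 4, $V$ is a simple weight module and $\lambda$ is one of its weights. Put
$$V(\gamma)=V_{\lambda+\gamma},\qquad S=\{\gamma\in Q:V(\gamma)\ne0\}.$$
For $\alpha\in\Phi$ put $c_\alpha=\operatorname{Re}\lambda(h_\alpha)$ and
$$w_\alpha(\gamma)=\operatorname{Re}(\lambda+\gamma)(h_\alpha)=c_\alpha+\frac{2\,\bar\gamma\cdot\bar\alpha}{\bar\alpha\cdot\bar\alpha}.$$

## 3. Holes in the support

Call $\alpha\in\Phi$ *injective* if $e_\alpha$ acts injectively on $V$. In that case $S+\alpha\subset S$. Call $\alpha$ *integrable* if neither $\alpha$ nor $-\alpha$ is injective.

**Lemma 1.** *If $\alpha$ is not injective, then $e_\alpha$ is locally nilpotent on $V$. If $\alpha$ is integrable, then $S$ is invariant under the affine reflection $s_\alpha\gamma=\gamma-w_\alpha(\gamma)\alpha$ of $Q$, and*
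$$\gamma\in S,\ w_\alpha(\gamma)<0\ \Rightarrow\ \gamma+\alpha\in S;\qquad \gamma\notin S,\ w_\alpha(\gamma)\ge0\ \Rightarrow\ \gamma+\alpha\notin S.\tag{1}$$
*For all $\alpha\in\Phi$ and $\gamma\in Q$, the set $\{n\in\mathbb Z:\gamma+n\alpha\in S\}$ is an interval, possibly empty or infinite.*

*Proof.* The vectors killed by a power of $e_\alpha$ form a submodule, which gives the first claim.

If $\alpha$ is integrable, then $V$ is a direct sum of $H$-stable finite-dimensional simple $\mathfrak{sl}_2$-modules. So each $\alpha$-string in $S$ is a union of intervals symmetric about $w_\alpha=0$. This gives the remaining claims for integrable $\alpha$.

Otherwise $S+\alpha\subset S$ or $S-\alpha\subset S$, and the strings are again intervals. ∎

A subset of a coset of a lattice $\Gamma$ is *thick* if it contains a translate of every finite subset of $\Gamma$. Equivalently, it contains arbitrarily large balls of that coset.

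**Lemma 2.** *Let $X\subset Q$ be a coset of $Q_0$ with $X\not\subset S$. Then $X\setminus S$ is thick in $X$.*

*Proof.* Choose $\gamma_0\in X\setminus S$ and generators $\alpha_1,\dots,\alpha_s\in\Phi$ of $Q_0$. Let
$$A=\Big\{n\in\mathbb Z^s:\gamma_0+\sum n_i\alpha_i\notin S\Big\}.$$
It suffices to show that $A$ contains a translate of $[-k,k]^s$ for every $k$.

By Lemma 1, at each point of $A$ and in each coordinate direction, one of the two half-lines lies in $A$. Since $0\in A$, induction on $i$ gives at least $(R+1)^i$ points of $A$ in $[-R,R]^i\times\{0\}$. So $A$ has at least $(R+1)^s$ points in $[-R,R]^s$.

Call an edge of the grid $\mathbb Z^s$ *mixed* if exactly one endpoint is in $A$. Each coordinate line has at most two mixed edges, so $[-R-k,R+k]^s$ has $O_k(R^{s-1})$ of them. Each edge lies in at most $(2k+1)^s$ cubes $n+[-k,k]^s$. For large $R$, therefore, some such cube with $n\in A\cap[-R,R]^s$ has no mixed edge. That cube lies in $A$. ∎

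**Proposition 3.** *Let $X\not\subset S$ be a coset of $Q_0$. Suppose that $\bar X\setminus\overline{S\cap X}$ is not thick in $\bar X$. Then $\overline{S\cap X}=\bar X$, and there are a fixed sign and a constant $C$ such that*
$$\pm\deg\gamma\le C(1+|\bar\gamma|)\qquad\text{for all }\gamma\in S\cap X.\tag{2}$$

*Proof.* The hypothesis implies $S\cap X\neq\emptyset$.

**Step 1.** Fix $\alpha\in\Phi$ and put $\alpha_j=\alpha+jr\delta$ for $j\in\mathbb Z$. We claim:

$(*)$ *Either infinitely many $\alpha_j$ are injective, or the numbers $c_{\alpha_j}$ with $\alpha_j$ integrable are not bounded below.*

Suppose both fail. We first find a thick set $T\subset X\setminus S$ on which $w_{\alpha_j}\ge0$ for every integrable $\alpha_j$. If no $\alpha_j$ is integrable, take $T=X\setminus S$.

Otherwise fix an integrable $\alpha_i$. The constants $w_{\alpha_j}-w_{\alpha_i}=c_{\alpha_j}-c_{\alpha_i}$, for integrable $\alpha_j$, are bounded below. So we may take $T=\{\gamma\in X\setminus S:w_{\alpha_i}(\gamma)\ge C_0\}$ with $C_0$ large. By Lemma 2, $X\setminus S$ contains arbitrarily large balls on which $w_{\alpha_i}\ge C_0$, or arbitrarily large balls on which $w_{\alpha_i}\le-C_0$. The affine automorphism $s_{\alpha_i}$ of $X$ preserves $X\setminus S$ and exchanges these two regions. Hence $T$ is thick.

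Choose a progression $j_0+m\mathbb Z$, with $m>0$, containing no $j$ for which $\alpha_j$ is injective. For $j$ in this progression, either $-\alpha_j$ is injective or (1) applies. In both cases $T+\alpha_j$ misses $S$. So $T+\alpha_{j_0}+mr\mathbb Z\delta$ misses $S$.

Let $D=\{n\delta\in Q_0:0\le n<mr\}$. Given a finite $F\subset Q_0$, choose $\gamma$ with $\gamma+F+D\subset T$. Then $\gamma+\alpha_{j_0}+F+(Q_0\cap\mathbb Z\delta)$ misses $S$. Hence $\bar\gamma+\bar\alpha+\bar F$ misses $\overline{S\cap X}$. As $F$ is arbitrary, this contradicts the hypothesis and proves $(*)$.

**Step 2.** For $x\in\bar X$ put $S_x=\{n\in\mathbb Z:x+n\delta\in S\cap X\}$. By $(*)$ and (1), for every $x\in\bar X$ and $a\in\bar\Phi$,
$$S_x+n\subset S_{x+a}\quad\text{for infinitely many }n.\tag{3}$$
Since $\bar\Phi=-\bar\Phi$ generates $\bar Q_0$, each $S_y$ contains a translate of each $S_x$. In particular all $S_x$ are nonempty.

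Fix $x_0\in\bar X$ and $a\in\bar\Phi$. Applying (3) to $(x_0,a)$ and to $(x_0+a,-a)$ gives $n\ne0$ with $S_{x_0}+n\subset S_{x_0}$. Assume $n<0$; the other case is symmetric and gives the other sign in (2).

Suppose $S_{x_0}$ is unbounded above. Then it contains a full coset of $n\mathbb Z$, and so does every $S_x$. Hence $X\setminus S$ contains no translate of $\{k\delta\in Q_0:0\le k<|n|\}$, contrary to Lemma 2. So $S_{x_0}$ is bounded above, and therefore every $S_x$ is. Put $\varphi(x)=\max S_x$.

**Step 3.** By $(*)$, each $a\in\bar\Phi$ has a lift $\hat a\in\Phi$ that is injective or integrable. Fix these lifts.

Let $x'$ be the orthogonal projection of $x\in\bar X$ to $\mathbb R\bar\Phi$. The difference $x-x'$ does not depend on $x$. There is $\eta>0$ such that each $x$ admits $a\in\bar\Phi$ with $x\cdot a\le-\eta|x'|$. If $|x'|$ is large, then $|x'+a|\le|x'|-\eta/2$, and $w_{\hat a}(\gamma)<0$ whenever $\bar\gamma=x$. By injectivity or (1),
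$$\varphi(x)\le\varphi(x+a)-\deg\hat a.$$
After $O(|x|)$ such steps we reach a fixed finite subset of $\bar X$. This proves (2). ∎

For superalgebras we must also compare different cosets of $Q_0$.

**Lemma 4.** *Let $\mathcal G$ be of type II and let $X$ be a coset of $Q_0$. There are a finite set $Z\subset Q$ and a finite union $\Pi$ of affine hyperplanes in $E$ such that $\gamma+Z$ meets $S\cap X$ whenever $\gamma\in S$ and $\bar\gamma\notin\Pi$.*

*Proof.* Choose real roots $\beta_1,\dots,\beta_s$ generating $Q$, and let $h_i$ span $[\mathcal G_{\beta_i},\mathcal G_{-\beta_i}]$. The $\mathfrak h$-component of $h_i$ is nonzero, so $(\lambda+\gamma)(h_i)$ is a nonconstant affine function of $\bar\gamma$. If $\gamma\in S$ and this function is nonzero at $\gamma$, then $\gamma+\beta_i\in S$ or $\gamma-\beta_i\in S$. These two elements lie in the same coset of $Q_0$.

Let $Z=\{\sum\epsilon_i\beta_i:\epsilon_i\in\{0,\pm1\}\}$. Choose $\Pi$ to contain the zeros of all the functions $\bar\gamma\mapsto(\lambda+\gamma+\zeta)(h_i)$ with $\zeta\in Z$. Since $2Q\subset Q_0$, we have $X=\gamma+\sum_{i\in I}\beta_i+Q_0$ for some subset $I$. Take one step $\pm\beta_i$ within $S$ for each $i\in I$. ∎

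## 4. Proofs of Theorem A and Corollary C

Call a nonzero weight vector *primitive* if it is killed by $\mathfrak u^+$ for some $\ell\ne0$.

Suppose $v$ is primitive, and put $N=U(\mathfrak l)v$. Then $V=U(\mathfrak u^-)N$, so $N$ is the sum of the $V(\gamma)$ on which $\ell$ is maximal. Any nonzero submodule $N'\subset N$ also satisfies $V=U(\mathfrak u^-)N'$, so $N'=N$. Thus $V\cong L_\ell(N)$.

Conversely, the weights of $L_\ell(N)$ lie in a half-space, so $L_\ell(N)$ is not dense.

It remains to find a primitive vector when $S\ne Q$. Suppose there is none, and choose a coset $X\not\subset S$ of $Q_0$. In type I, let $X_n$ be the coset on which $\gamma(z)$ exceeds its value on $X$ by $n$. In that type, no nonzero weight vector is killed by $\mathfrak g_1[t^{\pm1}]$ or by $\mathfrak g_{-1}[t^{\pm1}]$, since it would be primitive.

### Case 1: $\bar X\setminus\overline{S\cap X}$ is thick in $\bar X$

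We first show that $E$ contains points arbitrarily far from $\bar S$.

In type II, $\bar Q_0$ spans $E$, so arbitrarily large balls of $E$ miss $\overline{S\cap X}$. They contain arbitrarily large balls that avoid $\Pi$ and stay farther than $\max_{\zeta\in Z}|\bar\zeta|$ from $\overline{S\cap X}$. By Lemma 4, these balls miss $\bar S$.

In type I, from any element of $S\cap X_n$ one can reach both $S\cap X_{n-1}$ and $S\cap X_{n+1}$ by adding a root. So each $x\in\overline{S\cap X_n}$ is within distance $C_1|n|$ of $\overline{S\cap X}$. For $p\in\bar X$ we also have $|n|\le C_2|x-p|$. Hence
$$\operatorname{dist}(p,\overline{S\cap X})\le(1+C_1C_2)\operatorname{dist}(p,\bar S),$$
and the left side is unbounded.

Now choose $p_j\in E$ with $R_j=\operatorname{dist}(p_j,\bar S)\to\infty$, and let $x_j\in\bar S$ be nearest to $p_j$. Passing to a subsequence, the unit vectors $u_j=(p_j-x_j)/R_j$ converge to some $u$. Put $\ell(\beta)=u\cdot\bar\beta$. If $\beta$ is a root with $\ell(\beta)>0$, then for large $j$,
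$$|x_j+\bar\beta-p_j|^2=R_j^2-2R_j\,u_j\cdot\bar\beta+|\bar\beta|^2<R_j^2,$$
so $x_j+\bar\beta\notin\bar S$. Since $\bar\Delta$ is finite, one $j$ works for all such $\beta$. Any nonzero vector of $V(\gamma)$ with $\bar\gamma=x_j$ is then primitive, a contradiction.

### Case 2: $\bar X\setminus\overline{S\cap X}$ is not thick in $\bar X$

Proposition 3 applies. Replacing $t,K,d$ by $t^{-1},-K,-d$ if necessary, we assume that (2) holds with the plus sign.

**Step 1: $V$ is smooth.** Smooth vectors form a submodule, so it suffices to find a nonzero one.

In type II, Lemma 4 and (2) show that for each $y\notin\Pi$, the degree is bounded above on $\{\gamma\in S:\bar\gamma=y\}$. Choose $x\in\bar X$ such that $x+\bar\Delta$ misses $\Pi$. By Proposition 3 there is $\gamma\in S$ with $\bar\gamma=x$. All vectors of $V(\gamma)$ are smooth.

In type I, put $V^n=\bigoplus_{\gamma\in X_n}V(\gamma)$. Then $V^0\neq0$, and hence $V^{\pm1}\ne0$. Simplicity and the PBW theorem give $V^0=\mathfrak g_{-1}[t^{\pm1}]V^1$. So $V^0$ is spanned by vectors $w=(yt^m)v'$ with $0\ne y\in\mathfrak g_{-1}$ and $v'\in V^1$.

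Such a $w$ is killed by $yt^m$, whose square is zero. By (2) it is also killed by $\mathfrak g_0t^k$ for all large $k$. Therefore
$$\{y'\in\mathfrak g_{-1}:(y't^n)w=0\text{ for all large }n\}$$
is a $\mathfrak g_0$-submodule. It contains $y$, because $[zt^k,yt^m]=-yt^{k+m}$, so it equals $\mathfrak g_{-1}$. Thus every vector of $V^0$ is killed by $\mathfrak g_{-1}t^n$ for large $n$. The same argument applies to $\mathfrak g_1$, so $V^0$ consists of smooth vectors.

**Step 2: the even real roots.** For $0<\epsilon\le1$, the bound (2) shows that
$$f_\epsilon(\gamma)=\deg\gamma-\epsilon|\bar\gamma|^2$$
attains its maximum on $S\cap X$, say at $\gamma_\epsilon$. Comparing with one fixed element of $S\cap X$ gives $\epsilon|\bar\gamma_\epsilon|^2\le C'(1+|\bar\gamma_\epsilon|)$. So $\epsilon\bar\gamma_\epsilon$ is bounded, and $2\epsilon\bar\gamma_\epsilon\to p\in E$ along some sequence $\epsilon\to0$.

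Put $\ell(\beta)=\deg\beta-p\cdot\bar\beta$. Along this sequence,
$$f_\epsilon(\gamma_\epsilon+\beta)-f_\epsilon(\gamma_\epsilon)\longrightarrow\ell(\beta)\qquad(\beta\in Q).$$
The set $B=\{\alpha\in\Phi:0<\ell(\alpha)\le r\}\cup\{r\delta\}$ is a finite subset of $Q_0$ on which $\ell>0$. So for some $\gamma=\gamma_\epsilon$, the set $\gamma+B$ misses $S$.

Fix $0\ne v\in V(\gamma)$. Since $\mathcal G_{\alpha+r\delta}=[\mathfrak ht^r,\mathcal G_\alpha]$, the vector $v$ is killed by $e_\alpha$ for every $\alpha\in\Phi$ with $\ell(\alpha)>0$.

**Step 3: the remaining roots.** Choose a basis of $\mathfrak u^+$ consisting of root vectors, each even or odd. Since $\ell(\delta)=1$ and $v$ is smooth, only finitely many basis vectors fail to kill $v$. By Step 2, each of these is odd or imaginary.

The even ones among them commute. Each acts nilpotently on $v$, because $\gamma+nr\delta\notin S$ for large $n$ by (2).

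Order the basis with the exceptional odd vectors first, the exceptional even vectors next, and the vectors killing $v$ last. The PBW theorem shows that $U(\mathfrak u^+)v$ is finite-dimensional. A weight vector in it with maximal value of $\ell$ is primitive. This contradiction proves Theorem A. ∎

### Proof of Corollary C

Let $S=Q$ and $\dim V(\gamma)<\infty$. Suppose some $\alpha\in\Phi$ is not injective. If $\alpha$ is integrable, change its sign if necessary so that $w_\alpha(\gamma)\ge0$. Whether or not $\alpha$ is integrable, the map $e_{-\alpha}^n:V(\gamma+n\alpha)\to V(\gamma)$ is then injective for all $n\ge0$. So the $\mathfrak{sl}_2$-Casimir operator has finitely many eigenvalues on $\bigoplus_{n\ge0}V(\gamma+n\alpha)$.

All these spaces are nonzero and $e_\alpha$ is locally nilpotent. Hence infinitely many of them contain $\mathfrak{sl}_2$-highest weight vectors. These give infinitely many Casimir eigenvalues, a contradiction.

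Thus every $\alpha\in\Phi$ is injective, and the multiplicities are constant on $\gamma+Q_0$. Choose $h\in\mathfrak h$ with $(h,h)\ne0$. If the level were nonzero, the operators $ht^{\pm r},ht^{\pm2r}$ would make $\bigoplus_nV(\gamma+nr\delta)$ a module over the second Weyl algebra. Its cyclic submodules would have at most linear growth. This contradicts Bernstein's inequality [Be]: a nonzero finitely generated module over the $n$-th Weyl algebra has Gelfand–Kirillov dimension at least $n$. ∎

## 5. An isotropy theorem

From now on $\ell(\delta)=0$, and $N$ is an $\mathfrak l$-module of level $\kappa\ne0$. Put $L_0=L\cap\mathfrak l$. The decomposition $L=\mathfrak u^-\oplus L_0\oplus\mathfrak u^+$ is preserved by multiplication by $t^k$ for $k\in r\mathbb Z$.

Given $n_1,\dots,n_m\in N$, call $\xi=(\xi_1,\dots,\xi_m)\in L_0^m$ a *relation* if
$$\sum_a(t^k\xi_a)\,n_a=0\qquad\text{for all }k\in r\mathbb Z\text{ with }|k|\text{ large}.\tag{4}$$
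For $\mu\in\mathbb C^m$ put $\xi(\mu)=\sum_a\mu_a\xi_a$.

**Proposition 5.** *Let $\mathcal G$ be a Lie algebra. Suppose that $n_1,\dots,n_m$ are not all zero, and let $\mathcal R$ be a finite set of relations. Then there is $\mu\neq0$ such that $\langle\xi(\mu),\xi'(\mu)\rangle=0$ for all $\xi,\xi'\in\mathcal R$.*

*Proof.* Assume $n_1\neq0$. Let $W\subset L_0$ be a finite-dimensional space containing all entries of all $\xi\in\mathcal R$. Choose $k_0\ge0$ such that (4) holds for all $\xi\in\mathcal R$ and $|k|\ge k_0$.

Let $\mathcal A$ be the algebra generated by a central element $c$ and elements $\psi_i(x)$, for $i\in\mathbb Z\setminus\{0\}$ and linear in $x\in W$, subject to
$$\psi_i(x)\psi_j(y)+\psi_j(y)\psi_i(x)=\delta_{i+j,0}\langle x,y\rangle c.\tag{5}$$
Let $\mathcal F$ be the $\mathcal A$-module with generators $v_1,\dots,v_m$ and defining relations
$$\sum_a\psi_i(\xi_a)v_a=0\qquad(i\neq0,\ \xi\in\mathcal R).\tag{6}$$
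It is graded by the nonnegative integers, with $v_a$, $\psi_i(x)$ and $c$ in degrees $0$, $1$ and $2$.

**Step 1: $c^Mv_1\ne0$ for every $M\ge1$.** Choose a positive $T\in r\mathbb Z$ such that $\langle W,t^nW\rangle=0$ for all $n\in r\mathbb Z$ with $|n|\ge T$. Let $P=\{\pm T,\dots,\pm MT\}$, and let $\Lambda$ be the exterior algebra on generators $\theta_p$, $p\in P$. For $x\in L_0$ define an operator on $\Lambda\otimes N$ by
$$\Psi(x)=\sum_{p\in P}\theta_p\otimes t^px.$$
In $\mathfrak l$ we have
$$[t^px,t^qy]=t^{p+q}[x,y]_0+\langle[d,x],t^{p+q}y\rangle K+p\langle x,t^{p+q}y\rangle K.$$
The first two terms are symmetric in $p,q$, whereas $\theta_p\theta_q$ is antisymmetric. Therefore
$$\Psi(x)\Psi(y)+\Psi(y)\Psi(x)=\sum_{p,q}\theta_p\theta_q\otimes[t^px,t^qy]=\kappa\sum_{p,q}p\langle x,t^{p+q}y\rangle\,\theta_p\theta_q.\tag{7}$$

Choose $k\in T\mathbb Z$ with $k>2MT+k_0$, and set
$$\psi_i(x)\mapsto\Psi(t^{ik}x),\qquad c\mapsto c_M=2\kappa\sum_{p\in P,\ p>0}p\,\theta_p\theta_{-p}.$$
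The number $p+q+(i+j)k$ is a multiple of $T$, and it vanishes only if $i+j=0$ and $p+q=0$. So (7) gives (5), and $\Lambda\otimes N$ is an $\mathcal A$-module.

Since $|p+ik|\ge k_0$ for $i\ne0$, the vectors $1\otimes n_a$ satisfy (6). The resulting map $\mathcal F\to\Lambda\otimes N$ sends $c^Mv_1$ to $c_M^M\otimes n_1$. This is nonzero, because $c_M^M$ is a nonzero multiple of the product of all the $\theta_p$.

**Step 2: setting $c=1$.** Suppose $v_1=(1-c)w$ in $\mathcal F$. Comparing degrees shows that $w$ has component $c^jv_1$ in degree $2j$ for every $j$. By Step 1 infinitely many of these are nonzero, which is impossible. So $\mathcal F/(1-c)\mathcal F\ne0$.

This quotient is $\mathbb Z/2$-graded, with grading involution $\tau$. It is finitely generated over $\mathcal A'=\mathcal A\rtimes\langle\tau\rangle$, so it has a simple $\mathcal A'$-quotient $\mathcal F'$. We again write $v_a$ for the images of the generators. They are even and not all zero.

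**Step 3: reduction to one vector.** Since $\mathcal F'$ has countable dimension over $\mathbb C$, Dixmier's version of Schur's lemma gives $\operatorname{End}_{\mathcal A'}\mathcal F'=\mathbb C$. Choose a nonzero vector $s$ in the span of the $v_a$. Choose also a nonzero linear functional on that span, and let $\mu_a$ be its value on $v_a$. By the Jacobson density theorem there is $u\in\mathcal A'$ with
$$uv_a=\mu_as\qquad\text{for all }a.$$
As the $v_a$ and $s$ are even, we may take $u$ to be an even element of $\mathcal A$.

The element $u$ involves finitely many generators. By (5), it commutes with all $\psi_{\pm i}(x)$ once $i$ is large. For such $i$ and $\xi\in\mathcal R$,
$$\psi_{\pm i}(\xi(\mu))\,s=\sum_a\psi_{\pm i}(\xi_a)\,uv_a=u\sum_a\psi_{\pm i}(\xi_a)v_a=0.$$
Now (5), with $c=1$, gives $\langle\xi(\mu),\xi'(\mu)\rangle s=0$. ∎

## 6. Proof of Theorem B

All roots of $\mathfrak u^\pm$ are real, since $\ell(\delta)=0$. List the roots of $\mathfrak u^+$ as $\beta_a$, and choose $x_a\in\mathcal G_{\beta_a}$ and $y_a\in\mathcal G_{-\beta_a}$ with $\langle x_a,y_a\rangle=1$. Let $\operatorname{pr}:L\to L_0$ be the projection. In the next lemma $\mathcal G$ may be a superalgebra.

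**Lemma 6.** *Suppose $M_\ell(N)^{\mathfrak u^+}\ne N$. Then there are a finite set of indices $a$ and vectors $n_a\in N$, not all zero, such that $\xi^b=(\operatorname{pr}[x_b,y_a]_0)_a$ is a relation for every $b$.*

*Proof.* Let $v\in U(\mathfrak u^-)\otimes N$ be a $\mathfrak u^+$-invariant vector of PBW degree $p\ge1$. Write $v$ as a finite sum of terms $y_{a_1}\cdots y_{a_q}\otimes n$ with $q\le p$. Let $B$ bound $|\deg\beta_{a_i}|$ for all the factors that occur. Call $y_a$ *low* if $|\deg\beta_a|\le pB$, and order the basis of $\mathfrak u^-$ with the low vectors first.

Fix $x=x_b$ and $k\in r\mathbb Z$ with $|k|$ large. Moving $t^kx$ to the right produces no central terms, and gives
$$(t^kx)\,y_{a_1}\cdots y_{a_q}\otimes n=\sum_{I\subset\{1,\dots,q\}}\pm\,y_{I^c}\,(t^kw_I)\otimes n.$$
Here $y_{I^c}$ is the ordered product of the factors outside $I$. The element $w_I$ is the iterated loop bracket of $x$ with the factors in $I$. It does not depend on $k$, and it lies in one of $\mathfrak u^+$, $\mathfrak u^-$, $L_0$.

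The PBW expansion of $y_{I^c}$ involves only low vectors. The three kinds of terms therefore behave as follows.

* Terms with $w_I\in\mathfrak u^+$ vanish.
* Terms with $w_I\in\mathfrak u^-$ give PBW monomials ending in a vector that is not low.
* Terms with $w_I\in L_0$ give PBW monomials in low vectors only.

Since $(t^kx)v=0$, the terms of the last kind sum to zero:
$$\sum_{\text{terms of }v}\ \sum_{I:\,w_I\in L_0}\pm\,y_{I^c}\otimes(t^kw_I)n=0.\tag{8}$$

In (8) we have $I\ne\emptyset$. So only the terms with $q=p$ and $|I|=1$ contribute in PBW degree $p-1$.

Let $\operatorname{gr}v\in \operatorname{Sym}^p(\mathfrak u^-)\otimes N$ be the symbol of $v$, with symmetric powers taken in the super sense. For a basis monomial $\omega\in \operatorname{Sym}^{p-1}(\mathfrak u^-)$, let $n_{\omega,a}\in N$ be the coefficient of $\omega$ in the right partial derivative of $\operatorname{gr}v$ with respect to $y_a$. The coefficient of $\omega$ in (8) is
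$$(-1)^{|x||\omega|}\sum_a(t^k\operatorname{pr}[x,y_a]_0)\,n_{\omega,a},$$
where $|\cdot|$ denotes parity. Since $\operatorname{gr}v\neq0$ and $p\ge1$, there is an $\omega$ for which the $n_{\omega,a}$ are not all zero. They do not depend on $x$ or $k$, and only finitely many are nonzero. Take $n_a=n_{\omega,a}$. ∎

We now show that $M_\ell(N)^{\mathfrak u^+}=N$. Suppose not, and take $n_a$ and $\xi^b$ from Lemma 6. Let $b$ range over the same finite set as $a$.

**Case (a).** Apply Proposition 5 to the relations $\xi^b$, obtaining $\mu\ne0$. Choose $b$ such that $\beta_b$ is a vertex of the convex hull of $\{\beta_a:\mu_a\ne0\}$. We have
$$0=\langle\xi^b(\mu),\xi^b(\mu)\rangle=\sum_{a,a'}\mu_a\mu_{a'}\big\langle\operatorname{pr}[x_b,y_a]_0,\ \operatorname{pr}[x_b,y_{a'}]_0\big\rangle.$$
A nonzero summand requires $\mu_a\mu_{a'}\neq0$ and $\beta_a+\beta_{a'}=2\beta_b$. Since $\beta_b$ is a vertex, this forces $a=a'=b$.

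The element $[x_b,y_b]_0\in\mathfrak h$ is dual to $\bar\beta_b$, so the sum equals $\mu_b^2(\bar\beta_b,\bar\beta_b)$. This is nonzero, because real roots of an affine Lie algebra are not isotropic. We have a contradiction.

**Case (b).** Choose $b$ with $n_b\neq0$, and $h\in\mathfrak h$ with $\beta_b(h)=1$. For large $k\in r\mathbb Z$, the element $ht^k$ kills every $n_a$. Applying it to $\sum_a(t^{-k}\xi^b_a)n_a=0$ gives
$$\sum_a[h,\xi^b_a]_0\,n_a+k\kappa\sum_a\langle h,\xi^b_a\rangle n_a=0.$$
This holds for all large $k\in r\mathbb Z$, so the second sum vanishes. But $\langle h,\xi^b_a\rangle=\langle[h,x_b],y_a\rangle=\delta_{ab}$. Hence $n_b=0$, a contradiction.

**Submodules.** The function $\ell$ takes finitely many values on $\Delta$. So each vector of an induced module is killed by all sufficiently long products of elements of $\mathfrak u^+$. Consequently every nonzero submodule contains a nonzero $\mathfrak u^+$-invariant vector.

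Let $Y\subset M_\ell(N)$ be a submodule, and put $N'=Y\cap N$. Then $Y/M_\ell(N')$ is a submodule of $M_\ell(N/N')$ that meets $N/N'$ trivially. The module $N/N'$ satisfies the same hypothesis as $N$, so $M_\ell(N/N')^{\mathfrak u^+}=N/N'$. Therefore $Y=M_\ell(N')$. Conversely, $M_\ell(N')\cap N=N'$ for every submodule $N'\subset N$. This proves Theorem B. ∎

Corollary D follows at once from Theorem A, Theorem B(a) and Corollary C.

**Example 7.** Let $\mathcal G$ be an untwisted superalgebra. Let $\ell$, with $\ell(\delta)=0$, define a positive system of $\mathfrak g$ that has an isotropic simple root $\beta$. Then $\mathfrak l=H+\mathfrak h[t^{\pm1}]$.

Choose $0\neq y\in\mathfrak g_{-\beta}$, and let $h$ span $[\mathfrak g_\beta,y]$. Then $(h,h)=0$. So for any $\kappa\neq0$, the subalgebra $H+h\,\mathbb C[t^{\pm1}]$ has a character sending $K$ to $\kappa$ and sending $\mathfrak h$, $d$ and all $ht^k$ to zero. Induce this character to $\mathfrak l$, and let $N$ be a simple quotient, with generator $n$.

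The vector $y\otimes n\in M_\ell(N)$ is killed by every $\mathfrak g_\beta t^k$, since $(ht^k)n=0$. It is killed by the other root spaces of $\mathfrak u^+$ because $\beta$ is simple. So it generates a nonzero proper submodule. Thus $N$ is a simple weight module of nonzero level for which $M_\ell(N)$ is not simple.
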